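\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{\mathsf{E}}
\def\Ent{\mathsf{H}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Sum--product inequalities for small sets\\ past the exponent $13/10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite subset of a field of characteristic $p$, with $|A|\le p^{1/2}$ if $p>0$. We prove that
$$|AA|+|A+A|\gg |A|^{1+\frac{34}{113}-o(1)},\qquad |AA|+|A-A|\gg |A|^{1+\frac{153}{502}-o(1)}.$$
Both exponents exceed $13/10$. They improve the exponent $11/9$ of Rudnev, Shakan and Shkredov, as well as the current record $49/38$, which Lewko obtained for $|A|\le p^{1/3}$. The main new estimate is the bound
$$\E_3(A)\ll |A|^{5/2+o(1)}|AA|^{3/4}$$
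for the third additive energy. We do not reach the exponent $4/3$, which is known over the reals.
\end{abstract}

\section{Introduction and results}

Throughout, $F$ is a field, $F^*=F\setminus\{0\}$, and $p$ is the characteristic of $F$. In characteristic zero we put $p=\infty$, so that all restrictions involving $p$ are void. For finite sets $A,B$ we write
$$A+B:=\{a+b:\,a\in A,\ b\in B\},$$
and define $A-B$, $AB$ and $A/B$ in the same way.

Erd\H os and Szemer\'edi \cite{ES} conjectured that $|A+A|+|AA|\ge|A|^{2-o(1)}$ for sets of integers. Over the reals this has recently been disproved \cite{BSSZ}, and the correct exponent is unknown. Elekes \cite{El} deduced the exponent $5/4$ from the Szemer\'edi--Trotter theorem, and Solymosi raised it to $14/11$ in \cite{So1} and to $4/3$ in \cite{So2}. Later gains have been small, see e.g.\ \cite{RS,Bl,Cu}. The proof in \cite{So2} pairs each line through the origin with its neighbour, and so depends on the order of the real line. The benchmark for other fields is therefore the following.

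\begin{problem}\label{prob}
Does Solymosi's inequality $|A+A|^2|AA|\gg|A|^{4-o(1)}$ hold for all $A\subset F$ with $|A|\le p^{1/2}$?
\end{problem}

In prime fields the first exponent greater than $1$ is due to Bourgain, Katz and Tao \cite{BKT}. Incidence bounds led to the exponents $6/5$ of Roche-Newton, Rudnev and Shkredov \cite{RRS}, $11/9$ of Rudnev, Shakan and Shkredov \cite{RSS}, and $5/4$ of Mohammadi and Stevens \cite{MS}. In 2026 Lewko \cite{Le} proved the Szemer\'edi--Trotter theorem in arbitrary fields; Miao and Xie \cite{MX} did so independently in prime fields. Lewko deduced the exponent $52/41\approx1.2683$ for $|A|\le p^{41/71}$, and $49/38\approx 1.2895$ for $|A|\le p^{1/3}$. The latter is the best exponent we know of in positive characteristic.

We now state our results. The symbols $\ll,\gg$ conceal absolute constants, and $\lesssim,\gtrsim$ also conceal absolute powers of $\log|A|$. We always assume $|A|\ge3$, and put
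$$K_\pm:=\frac{|A\pm A|}{|A|},\qquad \rho:=\max\Big(1,\frac{|A|^2}{p}\Big).$$

\begin{theorem}[Sum--product]\label{t:sp}
Let $A\subset F^*$ and $|AA|=M|A|$. If $|A|\le p^{1/2}$, then
$$\max(K_+,M)\gtrsim|A|^{34/113},\qquad \max(K_-,M)\gtrsim|A|^{153/502}.$$
More generally, without any restriction on $|A|$,
\begin{equation}\label{e:dp}
K_-^{289}M^{213}\gtrsim(|A|/\rho)^{153},
\end{equation}
and if $\rho^4M\le|A|$, then
\begin{equation}\label{e:sp}
K_+^{493}M^{298}\gtrsim|A|^{238}\rho^{-85}.
\end{equation}
\end{theorem}

Here $34/113=0.3008\ldots$ and $153/502=0.3047\ldots$. If $|A|\le p^{6/11}$, then $\rho\le|A|^{1/6}$, so either $M>|A|^{1/3}$ or \eqref{e:sp} applies. Hence $|A+A|+|AA|\gg|A|^{1.28}$ in this larger range, which contains the range $|A|<p^{18/35}$ of \cite{RSS}.

For the ratio set the exponents are slightly better.

\begin{theorem}[Sum--ratio]\label{t:sr}
Let $A\subset F^*$ and $|A/A|=R|A|$. Then $K_-^{51}R^{37}\gtrsim(|A|/\rho)^{27}$, and if $\rho^4R\le|A|$, then $K_+^{87}R^{52}\gtrsim|A|^{42}\rho^{-15}$. In particular, for $|A|\le p^{1/2}$,
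$$\max(K_+,R)\gtrsim|A|^{42/139},\qquad\max(K_-,R)\gtrsim|A|^{27/88}.$$
\end{theorem}

Both theorems rest on bounds for the additive energies $\E_s(A)$, which are defined in the next section.

\begin{theorem}[Higher energies]\label{t:en}
Let $A\subset F^*$ and $\Pi=\min(|AA|,|A/A|)$. Then
$$\E_3(A)\lesssim|A|^{5/2}\Pi^{3/4}+\rho|A|^2\Pi,\qquad \E_4(A)\lesssim\rho|A|^3\Pi.$$
\end{theorem}

For $\rho=1$ both bounds are attained, up to logarithms, by $A=\{1,\dots,n\}$. The first one improves the usual consequence $\E_3(A)\lesssim M^2|A|^3$ of the Szemer\'edi--Trotter theorem as soon as $M>|A|^{1/5}$.

Problem \ref{prob} remains open. By the Cauchy--Schwarz inequality $\E_3(A)\ge|A|^4/K_+^2$, so it would be enough to remove the term $|A|^{5/2}\Pi^{3/4}$ from Theorem \ref{t:en}. We have not been able to do this.

The proofs draw on several earlier ideas. Theorem \ref{t:en} is an asymmetric version of the collinear triples argument of Elekes and Ruzsa \cite{ER}, applied to the fibres of a set of popular differences. It is close in spirit to the use of translated lines through the origin by Solymosi \cite{So1} and by Konyagin and Rudnev \cite{KR}. The rest follows the scheme of \cite{Le}. One shows that small doubling forces a large value of the parameter that Bloom \cite{Bl} calls control, and that the additive and multiplicative parameters cannot both be large, a fact due to Shakan \cite{Sh}. The first of these steps comes from Schoen and Shkredov \cite{SS} for differences, and from Rudnev and Stevens \cite{RS} and Cushman \cite{Cu} for sums.

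These arguments use the third energy as well as control, and ordinarily bound the former by the latter. We keep the two apart, so that Theorem \ref{t:en} can be inserted. Without it, the proof gives only the exponent $75/58\approx1.2931$, which is what Cushman's refinement contributes to Lewko's argument. We work with Shannon entropy, in the manner of \cite{Ta,GGMT}, since this removes the need to regularise the set $A$.

\section{Preliminaries}

Let $r_{A-A}(x)$ be the number of pairs $(a,a')\in A\times A$ with $a-a'=x$, and let
$$\E_s(A):=\sum_x r_{A-A}(x)^s.$$
From now on $n=|A|$ and $h=\log n$.

Our only geometric input is the following theorem.

\begin{theorem}[Lewko {\cite[Theorem 1]{Le}}]\label{t:st}
The number of incidences between $m$ distinct points and $l$ distinct lines in $F^2$ is at most $3(ml)^{2/3}+m+l+2ml/p$.
\end{theorem}

We need two consequences of it. For a finite set $Z\subset F$ put $\tau(Z):=8(1+|Z|^2/p)$.

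\begin{corollary}\label{c:rich}
For a line $\ell$ let $z_\ell=|\ell\cap(Z\times Z)|$. Then
$$\sum_{\ell:\,z_\ell>\tau(Z)}z_\ell^3\ll|Z|^4\log(2|Z|).$$
\end{corollary}

\begin{proof}
Let $\tau(Z)\le k\le|Z|$, and let $l$ be the number of lines with $z_\ell\ge k$. Apply Theorem \ref{t:st} with $m=|Z|^2$. Its last two terms total at most $kl/4$, so $l\ll|Z|^4/k^3+|Z|^2/k\ll|Z|^4/k^3$. Since $z_\ell\le|Z|$ for every line, dyadic summation finishes the proof.
\end{proof}

\begin{corollary}\label{c:el}
Let $A,\mathcal C\subset F^*$ and $\mathcal B,\mathcal Z,\mathcal V\subset F$ be finite. The number $N$ of triples $(x,b,c)\in A\times\mathcal B\times\mathcal C$ with $x+b\in\mathcal Z$ and $xc\in\mathcal V$ satisfies
$$N^3\ll\rho\,(|\mathcal B||\mathcal C||\mathcal Z||\mathcal V|)^2.$$
\end{corollary}

\begin{proof}
Let $m=|\mathcal Z||\mathcal V|$ and $l=|\mathcal B||\mathcal C|$. As in \cite{El}, a triple gives an incidence between the point $(x+b,xc)\in\mathcal Z\times\mathcal V$ and the line $v=c(z-b)$. These $l$ lines are distinct, and different triples give different incidences. So $N$ is $O(1)$ times the largest of $(ml)^{2/3}$, $m$, $l$ and $ml/p$.

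We also have three trivial bounds. Given $b$ and $c$, either of $x+b$, $xc$ determines the triple, so $N\le l\sqrt m$. Given $x+b$ and $xc$, either of $b,c$ determines it, so $N\le m\sqrt l$. Fixing $x$ first gives
$$N\le n\min(|\mathcal B|,|\mathcal Z|)\min(|\mathcal C|,|\mathcal V|)\le n\sqrt{ml}.$$
If $N\ll m$, $N\ll l$ or $N\ll ml/p$, multiply this inequality by the square of the first, second or third trivial bound, respectively. In each case $N^3\ll\rho(ml)^2$.
\end{proof}

We write $\Ent$ for the Shannon entropy of finitely supported random variables. Besides the chain rule and subadditivity we use two standard facts, see \cite{Ta}. If $Y$ is a function of $U$ and also a function of $V$, then
\begin{equation}\label{e:sub}
\Ent(U,V)\le\Ent(U)+\Ent(V)-\Ent(Y).
\end{equation}
If $Y$ is a function of $U$, and $U'$ is a conditionally independent copy of $U$ given $Y$, then
\begin{equation}\label{e:copy}
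\Ent(U,U')=2\Ent(U)-\Ent(Y).
\end{equation}

Let $A$ be a finite subset of any abelian group, written additively. A \emph{coupling} is a pair $(X,X')$ of random variables, each uniform on $A$, with an arbitrary joint law. With $t=X-X'$, its \emph{parameters} are the nonnegative numbers
$$\alpha:=2h-\Ent(X,X'),\qquad\beta:=h-\Ent(X\mid t).$$
Since $\Ent(X,X')=\Ent(t)+\Ent(X\mid t)$, we have
\begin{equation}\label{e:ht}
\Ent(t)=h+\beta-\alpha.
\end{equation}
For real $s\ge1$ let $e_s$ be the minimum of $\alpha+(s-1)\beta$ over all couplings. It is attained by compactness. By \eqref{e:ht}, every coupling satisfies
\begin{equation}\label{e:es}
\Ent(t)+s\Ent(X\mid t)=(s+1)h-\alpha-(s-1)\beta\le(s+1)h-e_s.
\end{equation}
The left-hand side is at most $\sum_x\mathbb P(t=x)\log\big(r_{A-A}(x)^s/\mathbb P(t=x)\big)$, which is at most $\log\E_s(A)$ by Jensen's inequality. Therefore
\begin{equation}\label{e:renyi}
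e_s\ge(s+1)h-\log\E_s(A).
\end{equation}

The entropy counterpart of control is
$$\delta:=\min\big\{2\Ent(B)+2\Ent(X+B)+2h-3\Ent(X,B)\big\}.$$
Here the minimum is over all pairs $(X,B)$ in which $X$ is uniform on $A$ and $B$ takes values in $A-A$, the joint law being arbitrary. If $(X,X')$ is a coupling and $B=X'-X$, the expression in braces equals $\alpha+2\beta$. Hence
\begin{equation}\label{e:de3}
\delta\le e_3.
\end{equation}
For $0\le\lambda\le2/3$, average the bound for $\Ent(X,B)$ given by the definition of $\delta$, with weight $3\lambda/2$, against the trivial bound $h+\Ent(B)$. This shows that every such pair $(X,B)$ satisfies
\begin{equation}\label{e:ctl}
\Ent(X,B)\le\Big(1-\frac\lambda2\Big)\big(h+\Ent(B)\big)+\lambda\Ent(X+B)-\frac{\lambda\delta}2.
\end{equation}

For $A\subset F^*$ we write $\delta^+$, $e_s^+$ when these quantities are taken in the additive group of $F$, and $\delta^\times$ when $\delta$ is taken in $F^*$. The next statement takes the place of Shakan's decomposition \cite{Sh}.

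\begin{corollary}\label{c:dual}
For $A\subset F^*$ one has $\delta^++\delta^\times\ge h-\log\rho-O(\log\log n)$.
\end{corollary}

\begin{proof}
Let $(X,B)$ and $(X,C)$ attain $\delta^+$ and $\delta^\times$. Realise them with the same $X$, so that $B$ and $C$ are conditionally independent given $X$. Then $\Ent(X,B,C)=\Ent(X,B)+\Ent(X,C)-h$, whence
\begin{equation}\label{e:glue}
\delta^++\delta^\times=h+2\big(\Ent(B)+\Ent(C)+\Ent(X+B)+\Ent(XC)\big)-3\Ent(X,B,C).
\end{equation}

Let $Y$ be any of $B,C,X+B,XC$. It takes at most $n^3$ values. Rank them by decreasing probability, and let the $j$th class consist of the values with rank in $[2^j,2^{j+1})$. There are $O(\log n)$ classes, and the class containing $y$ has at most $1/\mathbb P(Y=y)$ elements. So the expected logarithm of the size of the class containing $Y$ is at most $\Ent(Y)$.

Let $J$ record the classes of all four variables, so that $\Ent(J)=O(\log\log n)$. For each value of $J$, Corollary \ref{c:el} bounds the number of possible values of $(X,B,C)$. Taking logarithms and averaging over $J$ gives
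$$3\Ent(X,B,C\mid J)\le2\big(\Ent(B)+\Ent(C)+\Ent(X+B)+\Ent(XC)\big)+\log\rho+O(1).$$
Now use $\Ent(X,B,C)\le\Ent(X,B,C\mid J)+\Ent(J)$ in \eqref{e:glue}.
\end{proof}

\section{Proof of Theorem \ref{t:sp}}

The three lemmas of this section hold in any abelian group. We treat differences first and then sums. Both cases start from the following observation.

\begin{lemma}\label{l:tuple}
Let $s\ge2$, and let $X_0,\dots,X_{s-1}$ be uniform on $A$, with an arbitrary joint law. Let $\Phi=(X_1\pm X_0,\dots,X_{s-1}\pm X_0)$, with any fixed choice of signs. Then
$$\Ent(\Phi)\ge2\Ent(X_0,\dots,X_{s-1})-(s+1)h+e_s.$$
\end{lemma}

\begin{proof}
Take a conditionally independent copy $(X_0',\dots,X_{s-1}')$ given $\Phi$, and put $t=X_0-X_0'$. Each $(X_j,X_j')$ is a coupling with difference $\pm t$, so all $2s$ variables are determined by $t,X_0,\dots,X_{s-1}$. By \eqref{e:copy}, and then \eqref{e:es} averaged over $j$,
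$$2\Ent(X_0,\dots,X_{s-1})-\Ent(\Phi)\le\Ent(t)+\sum_{j=0}^{s-1}\Ent(X_j\mid t)\le(s+1)h-e_s.\qedhere$$
\end{proof}

In the next lemma, the step $j=1$ is the argument of Schoen and Shkredov \cite{SS}, and the step $j=2$ repeats it inside the fibres $A\cap(A-x)$.

\begin{lemma}[Differences]\label{l:diff}
Let $h+d$ be the entropy of the difference of two independent uniform elements of $A$. Then
$$\delta+2e_3\le5d,\qquad 5\delta+4e_4\le17d.$$
In particular $3\delta\le5d$.
\end{lemma}

\begin{proof}
Let $X_0,\dots,X_3$ be independent and uniform on $A$. Put $D_j=X_j-X_0$ and
$$u_j=\Ent(D_j\mid D_1,\dots,D_{j-1})-h.$$
Then $u_1=d$, and Lemma \ref{l:tuple} gives
\begin{equation}\label{e:us}
u_1+u_2\ge e_3,\qquad u_1+u_2+u_3\ge e_4.
\end{equation}

Fix $j\in\{1,2\}$ and let $\Gamma=(D_1,\dots,D_{j-1})$, which is empty for $j=1$. The variable $t=D_j-D_{j+1}=X_j-X_{j+1}$ is independent of $\Gamma$. Given $t$, choose $(U,U')$ with the conditional law of $(X_j,X_{j+1})$, independently of everything else. Then $U$ and $U'$ are uniform on $A$ conditionally on any value of $\Gamma$. Also $\Ent(U,U'\mid t)=h-d$, so
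$$\Ent(D_j,D_{j+1},U,U'\mid\Gamma)=3h+u_j+u_{j+1}-d.$$
Since $U-U'=D_j-D_{j+1}$, we may put
$$Y=U-D_j=U'-D_{j+1}.$$
For each value of $\Gamma$, apply \eqref{e:sub}, and then \eqref{e:ctl} with $\lambda=1/2$ to the pairs $(U,-D_j)$ and $(U',-D_{j+1})$. Average over $\Gamma$ and note that $\Ent(D_j\mid\Gamma)=\Ent(D_{j+1}\mid\Gamma)=h+u_j$. This gives
\begin{align*}
3h+u_j+u_{j+1}-d&\le\Ent(U,D_j\mid\Gamma)+\Ent(U',D_{j+1}\mid\Gamma)-\Ent(Y\mid\Gamma)\\
&\le\tfrac32(2h+u_j)-\tfrac12\delta.
\end{align*}
Thus $\delta\le2d+u_j-2u_{j+1}$.

For $j=1$ this reads $\delta\le5d-2(u_1+u_2)$. Three times the case $j=1$ plus twice the case $j=2$ reads $5\delta\le17d-4(u_1+u_2+u_3)$. Now use \eqref{e:us}, and \eqref{e:de3} for the last assertion.
\end{proof}

The next lemma is an entropy form of the argument of Rudnev and Stevens \cite{RS}, with the refinement that gives Cushman's exponent $46/29$ for sumsets of convex sets \cite{Cu}.

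\begin{lemma}[Sums]\label{l:sum}
Let $h+d$ be the entropy of the sum of two independent uniform elements of $A$. Then
$$5\delta+12e_3\le29d.$$
In particular $17\delta\le29d$.
\end{lemma}

\begin{proof}
Lemma \ref{l:tuple}, with $s=2$ and independent variables, gives $e_2\le d$. For any $\alpha,\beta$ we have $7(\alpha+\frac57\beta)+2(\alpha+2\beta)=9(\alpha+\beta)$. Applying this to a coupling that attains $e_2$, we get
\begin{equation}\label{e:conc}
7e_{12/7}+2e_3\le9d.
\end{equation}

Let $(X_1,X_2)$ be a coupling that attains $e_{12/7}$, with parameters $\alpha,\beta$. Let $X_0$ be uniform on $A$ and independent of this pair. Put
$$S_1=X_1+X_0,\qquad S_2=X_2+X_0,\qquad t=S_1-S_2=X_1-X_2.$$
Since $\Ent(X_0,X_1,X_2)=3h-\alpha$, Lemma \ref{l:tuple} yields $\Ent(S_1,S_2)\ge2h+e_3-2\alpha$.

Each $S_i$ is a sum of two independent uniform elements of $A$. Given $(S_1,S_2)$, choose $(U,U')$ and $(V,V')$ independently of one another. The first has the law of $(X_1,X_0)$ conditioned on $S_1$, and the second has the law of $(X_2,X_0)$ conditioned on $S_2$. Then $U+U'=S_1$ and $V+V'=S_2$, each of the four new variables is uniform on $A$, and
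\begin{equation}\label{e:low}
\Ent(U,U',V,V')=\Ent(S_1,S_2)+2(h-d)\ge4h+e_3-2\alpha-2d.
\end{equation}

Let $\alpha',\beta'$ be the parameters of the coupling $(U',V')$, and let $t'=U'-V'$. Since $t=U-V+t'$, we may put
$$Y=U-t=V-t'.$$
The variables $U,V,t',U'$ determine $V'$, so by \eqref{e:sub}
$$\Ent(U,U',V,V')\le\Ent(U,t)+\Ent(V,t')-\Ent(Y)+\Ent(U'\mid t').$$
Both $t$ and $t'$ take values in $A-A$. Apply \eqref{e:ctl} to $(U,-t)$ with $\lambda=1/3$, and to $(V,-t')$ with $\lambda=2/3$. The terms $\Ent(Y)$ cancel, and by \eqref{e:ht}
$$\Ent(U,U',V,V')\le\tfrac56(2h+\beta-\alpha)+\tfrac23(2h+\beta'-\alpha')-\tfrac12\delta+h-\beta'.$$
Comparison with \eqref{e:low} gives
$$e_3+\tfrac12\delta\le2d+\tfrac76\big(\alpha+\tfrac57\beta\big)-\tfrac23\big(\alpha'+\tfrac12\beta'\big).$$
Here $\alpha+\frac57\beta=e_{12/7}$, while $\alpha'+\frac12\beta'\ge\frac7{10}(\alpha'+\frac57\beta')\ge\frac7{10}e_{12/7}$. Hence, by \eqref{e:conc},
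$$e_3+\tfrac12\delta\le2d+\tfrac7{10}e_{12/7}\le2d+\tfrac1{10}(9d-2e_3).$$
This is the first assertion, and the second follows from \eqref{e:de3}.
\end{proof}

We now prove the theorem, using Theorem \ref{t:en}, whose proof in Section \ref{s:en} is independent of this section. In the rest of this section and in the next one we omit additive errors $O(\log\log n)$. The entropy of a random variable is at most the logarithm of the size of its support. So the quantity $d$ in the two lemmas is at most the logarithm of the corresponding doubling constant. In particular, Lemma \ref{l:sum} in the group $F^*$ gives
\begin{equation}\label{e:mult}
17\delta^\times\le29\log M.
\end{equation}

\begin{proof}[Difference--product inequality]
By Theorem \ref{t:en} and \eqref{e:renyi}, $e_4^+\ge\log(n/\rho)-\log M$. So Lemma \ref{l:diff} gives
\begin{equation}\label{e:ad}
5\delta^+\le17\log K_-+4\log M-4\log(n/\rho).
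\end{equation}
Combining Corollary \ref{c:dual} with \eqref{e:mult} and \eqref{e:ad}, we obtain
$$85\log(n/\rho)\le85(\delta^++\delta^\times)\le289\log K_-+213\log M-68\log(n/\rho).$$
This is \eqref{e:dp}.
\end{proof}

\begin{proof}[Sum--product inequality]
Suppose that $\rho^4M\le n$. Then $\rho n^3M\le n^{13/4}M^{3/4}$, so Theorem \ref{t:en} gives $\E_3(A)\lesssim n^{13/4}M^{3/4}$. By \eqref{e:renyi}, $e_3^+\ge\frac34(h-\log M)$, and Lemma \ref{l:sum} gives
\begin{equation}\label{e:as}
5\delta^+\le29\log K_++9\log M-9h.
\end{equation}
Combining Corollary \ref{c:dual} with \eqref{e:mult} and \eqref{e:as}, we obtain
$$85(h-\log\rho)\le85(\delta^++\delta^\times)\le493\log K_++298\log M-153h.$$
This is \eqref{e:sp}.
\end{proof}

If $n\le p^{1/2}$, then $\rho=1$ and the condition $\rho^4M\le n$ holds automatically. The first two bounds of the theorem follow, since $238/(493+298)=34/113$ and $289+213=502$. \qed

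\section{Proof of Theorem \ref{t:sr}}

Theorem \ref{t:en} applies equally to the ratio set. So \eqref{e:ad} holds with $R$ in place of $M$, and so does \eqref{e:as} when $\rho^4R\le n$. Instead of \eqref{e:mult} we use $3\delta^\times\le5\log R$, which comes from Lemma \ref{l:diff} in the group $F^*$. Corollary \ref{c:dual} now gives, in the two cases,
\begin{align*}
15\log(n/\rho)&\le51\log K_-+37\log R-12\log(n/\rho),\\
15\log(n/\rho)&\le87\log K_++52\log R-27h.
\end{align*}
These are the required inequalities. For $n\le p^{1/2}$ we again have $\rho=1$ and $R\le n$. \qed

\section{Proof of Theorem \ref{t:en}}\label{s:en}

Let $\Delta\ge1$, and suppose that the set $W=\{w:\,\Delta\le r_{A-A}(w)<2\Delta\}$ is nonempty. We shall show that either
\begin{equation}\label{e:alt1}
\Delta^3|W|\lesssim\rho n^2\Pi,
\end{equation}
or both
\begin{equation}\label{e:alt2}
\Delta^3|W|\lesssim n^{5/2}\Pi^{3/4}\quad\text{and}\quad\Delta^4|W|\lesssim n^3\Pi.
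\end{equation}
Since $\Delta\le n$, the theorem then follows by dyadic summation.

Let $I$ be the number of pairs $(a,w)\in A\times W$ with $a+w\in A$. Then $\Delta|W|\le I\le n^2$. Let $Z$ be the larger of the two sets $A,W$ (either one, if their sizes agree), and let $B$ be the negative of the other. Thus
\begin{equation}\label{e:bz}
|B|=\min(n,|W|),\qquad|B||Z|=n|W|,
\end{equation}
and $I$ is the number of pairs $(b,z)\in B\times Z$ with $z-b\in A$. For $b\in B$ put $A_b=A\cap(Z-b)$, so that $\sum_b|A_b|=I$.

For a point $q=(b,b')\in B\times B$, the set $q+A_b\times A_{b'}$ lies in $Z\times Z$. It does not contain $q$, because $0\notin A$. For a line $\ell$ through $q$, let $\zeta(q,\ell)$ be the number of points of this set on $\ell$. Then
\begin{equation}\label{e:mass}
\sum_{q}\sum_{\ell\ni q}\zeta(q,\ell)=I^2.
\end{equation}
For fixed $q$, the sum $\sum_{\ell\ni q}\zeta(q,\ell)^2$ counts the solutions of $xy'=x'y$ with $x,x'\in A_b$ and $y,y'\in A_{b'}$. By the Cauchy--Schwarz inequality, applied to products or to ratios, there are at least $|A_b|^2|A_{b'}|^2/\Pi$ of them. Summing over $q$ and using Cauchy--Schwarz once more, we get
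\begin{equation}\label{e:T}
T:=\sum_q\sum_{\ell\ni q}\zeta(q,\ell)^2\ge\frac1\Pi\Big(\sum_b|A_b|^2\Big)^2\ge\frac{I^4}{\Pi|B|^2}.
\end{equation}

Let $b_\ell$ and $z_\ell$ be the numbers of points of $B\times B$ and of $Z\times Z$ on $\ell$, so that $\zeta(q,\ell)\le z_\ell$. By \eqref{e:bz},
$$\tau(B)\le16\rho,\qquad|B|^2\tau(Z)\le16\rho|W|^2.$$
We divide the lines into three types. One of the types contributes at least $T/3$ to $T$, and we consider each possibility in turn.

\emph{Lines with $z_\ell\le\tau(Z)$.} By \eqref{e:mass} they contribute at most $\tau(Z)I^2$. Then \eqref{e:T} gives $I^2\ll\rho\Pi|W|^2$, so $\Delta^2\ll\rho\Pi$. As $\Delta|W|\le n^2$, we obtain \eqref{e:alt1}.

\emph{Lines with $z_\ell>\tau(Z)$ and $b_\ell\le\tau(B)$.} By Cauchy--Schwarz, \eqref{e:mass} and Corollary \ref{c:rich}, they contribute at most
$$I\Big(\tau(B)\sum_{z_\ell>\tau(Z)}z_\ell^3\Big)^{1/2}\lesssim\rho^{1/2}I|Z|^2.$$
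Then \eqref{e:T} and \eqref{e:bz} give $I^3\lesssim\rho^{1/2}\Pi n^2|W|^2$, and \eqref{e:alt1} follows again.

\emph{Lines with $z_\ell>\tau(Z)$ and $b_\ell>\tau(B)$.} By H\"older's inequality and Corollary \ref{c:rich}, applied to both $B$ and $Z$, they contribute at most
$$\sum_\ell b_\ell z_\ell^2\le\Big(\sum_\ell b_\ell^3\Big)^{1/3}\Big(\sum_\ell z_\ell^3\Big)^{2/3}\lesssim|B|^{4/3}|Z|^{8/3},$$
where all the sums run over lines of this type. Then \eqref{e:T} and \eqref{e:bz} give
$$\Delta^4|W|^4\lesssim\Pi\,|B|^{2/3}(n|W|)^{8/3}.$$
The bound $|B|\le n$ yields the first inequality in \eqref{e:alt2}, and the bound $|B|\le(n|W|)^{1/2}$ yields the second. \qed

\begin{thebibliography}{99}

\bibitem{Bl} T.~F. Bloom, \emph{Control and its applications in additive combinatorics}, arXiv:2501.09470.

\bibitem{BSSZ} T.~F. Bloom, W. Sawin, C. Schildkraut, D. Zhelezov, \emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

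\bibitem{BKT} J. Bourgain, N. Katz, T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. 14 (2004), 27--57.

\bibitem{Cu} A. Cushman, \emph{A note on the sum-product problem and the convex sumset problem}, arXiv:2512.13849.

\bibitem{El} G. Elekes, \emph{On the number of sums and products}, Acta Arith. 81 (1997), 365--367.

\bibitem{ER} G. Elekes, I.~Z. Ruzsa, \emph{Few sums, many products}, Studia Sci. Math. Hungar. 40 (2003), 301--308.

\bibitem{ES} P. Erd\H os, E. Szemer\'edi, \emph{On sums and products of integers}, Studies in Pure Mathematics, Birkh\"auser, 1983, 213--218.

\bibitem{GGMT} W.~T. Gowers, B. Green, F. Manners, T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. 201 (2025), 515--549.

\bibitem{KR} S.~V. Konyagin, M. Rudnev, \emph{New sum product type estimates}, arXiv:1207.6785.

\bibitem{Le} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

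\bibitem{MX} C. Miao, R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem{MS} A. Mohammadi, S. Stevens, \emph{Attaining the exponent $5/4$ for the sum-product problem in finite fields}, arXiv:2103.08252.

\bibitem{RRS} O. Roche-Newton, M. Rudnev, I.~D. Shkredov, \emph{New sum-product type estimates over finite fields}, Adv. Math. 293 (2016), 589--605.

\bibitem{RSS} M. Rudnev, G. Shakan, I.~D. Shkredov, \emph{Stronger sum-product inequalities for small sets}, Proc. Amer. Math. Soc. 148 (2020), 1467--1479.

\bibitem{RS} M. Rudnev, S. Stevens, \emph{An update on the sum-product problem}, arXiv:2005.11145.

\bibitem{SS} T. Schoen, I.~D. Shkredov, \emph{On sumsets of convex sets}, Combin. Probab. Comput. 20 (2011), 793--798.

\bibitem{Sh} G. Shakan, \emph{On higher energy decompositions and the sum-product phenomenon}, Math. Proc. Cambridge Philos. Soc. 167 (2019), 599--617.

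\bibitem{So1} J. Solymosi, \emph{On the number of sums and products}, Bull. London Math. Soc. 37 (2005), 491--494.

\bibitem{So2} J. Solymosi, \emph{Bounding multiplicative energy by the sumset}, Adv. Math. 222 (2009), 402--408.

\bibitem{Ta} T. Tao, \emph{Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. 19 (2010), 603--639.

\end{thebibliography}

\end{document}
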